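\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Multipliers in Bessel potential spaces]{Multipliers in Bessel potential spaces with smoothness of different signs.\\ The full range of indices}
\author{Claude}
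\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the multipliers from $H^s_p(\R^n)$ to $H^{-t}_q(\R^n)$ for all $s,t\ge0$ and $1<p,q<\infty$. If $s,t>\max(0,n/p-n/q)$, then a distribution $\mu$ is such a multiplier exactly when
$$
(1-\Delta)^{-t/2}\mu\in M[H^s_p\to L_q]\quad\text{and}\quad (1-\Delta)^{-s/2}\mu\in M[H^t_{q'}\to L_{p'}].
$$
For $p=q=2$ and $s=t$ this extends the Maz'ya--Verbitsky criterion of form boundedness to every order. If $p<q$, we give a criterion that involves only balls and holds for all $s,t\ge0$. We also determine all indices, the borderline ones included, for which the multiplier space equals $H^{-t}_{q,\unif}\cap H^{-s}_{p',\unif}$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Our aim is to describe the space $M[H^s_p\to H^{-t}_q]$ of pointwise multipliers between Bessel potential spaces on $\R^n$, assuming only that $s,t\ge0$ and $p,q\in(1,\infty)$. Throughout the paper
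$$
J_\gamma=(1-\Delta)^{\gamma/2},\qquad d=\frac np-\frac nq,\qquad \frac1p+\frac1{p'}=\frac1q+\frac1{q'}=1 .
$$

R.~Strichartz \cite{Str} proved that $M[H^s_p\to H^s_p]$ is the uniformly localized space $H^s_{p,\unif}$ when $s>n/p$. For smoothness indices of different signs, descriptions of this type were found by M.\,I.~Neiman-Zade, J.-G.~Bak and A.\,A.~Shkalikov \cite{NZSh1,BSh,NZSh2}, by V.\,G.~Maz'ya and T.\,O.~Shaposhnikova (see \cite{MSh}), and by A.\,A.~Belyaev \cite{Bel}. The most general one is due to Belyaev and Shkalikov \cite[Theorem 1]{BS}: if $p\le q$ and
\begin{equation}\label{str}
s\ge t,\ \ s>n/p\qquad\text{or}\qquad t\ge s,\ \ t>n/q',
\end{equation}
then
\begin{equation}\label{BS}
M[H^s_p\to H^{-t}_q]=H^{-t}_{q,\unif}\cap H^{-s}_{p',\unif}.
\end{equation}
A periodic version is proved in \cite{BS3}. When \eqref{str} fails, the uniformly localized scale gives two-sided embeddings \cite{NZSh2,BS}, whose sharpness is studied in \cite{BS2}.

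Outside the range \eqref{str}, the criteria known to us for $s,t>0$ concern $p=q=2$. They state that
\begin{equation}\label{MV}
\mu\in M[H^s_2\to H^{-t}_2]\iff J_{-t}\mu\in M[H^s_2\to L_2],
\end{equation}
and were obtained in the following cases:

\smallskip
1) $s=t=1$ and $s=t=1/2$, by V.\,G.~Maz'ya and I.\,E.~Verbitsky \cite{MV1,MV2};

2) $t<s<n/2$, in the version for homogeneous spaces, by S.~Gala and P.\,G.~Lemari\'e-Rieusset \cite{LRG};

3) $0<s=t<1$, by C.~Cascante and J.\,M.~Ortega \cite{CO} (see also \cite{CFO} for homogeneous spaces).
\smallskip

The value of \eqref{MV} is that membership of a function $b$ in $M[H^s_p\to L_q]$ depends only on $|b|$. It is a trace inequality for the positive measure $|b|^q\,dx$, and such inequalities have been characterized for all $p,q$. Our main result provides this reduction for four independent indices.

\begin{theorem}\label{T1}
Let $1<p,q<\infty$ and $s,t>\max(0,d)$. A distribution $\mu$ belongs to $M[H^s_p\to H^{-t}_q]$ if and only if it is tempered and
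$$
J_{-t}\mu\in M[H^s_p\to L_q],\qquad J_{-s}\mu\in M[H^t_{q'}\to L_{p'}].
$$
Moreover,
$$
\|\mu\|_{M[H^s_p\to H^{-t}_q]}\asymp\|J_{-t}\mu\|_{M[H^s_p\to L_q]}+\|J_{-s}\mu\|_{M[H^t_{q'}\to L_{p'}]}.
$$
\end{theorem}

For $p\ge q$ the only requirement is $s,t>0$. The trace theorems recalled in \S\,2 make both conditions explicit, through nonlinear potentials if $p>q$ and through Bessel capacities if $p=q$. The latter case reads as follows.

\begin{corollary}
For all $s,t>0$ and $1<p<\infty$,
$$
\|\mu\|_{M[H^s_p\to H^{-t}_p]}\asymp
\sup_e\frac{\|J_{-t}\mu\|_{L_p(e)}}{\capa_{s,p}(e)^{1/p}}+
\sup_e\frac{\|J_{-s}\mu\|_{L_{p'}(e)}}{\capa_{t,p'}(e)^{1/p'}},
$$
where $e$ runs over compact sets of positive measure. In particular, \eqref{MV} holds for every $s=t>0$.
\end{corollary}

For $p<q$ there is a simpler criterion, with no restriction on the smoothness. For $0<\rho\le1$ put
$$
c_{s,p}(\rho)=\begin{cases}\rho^{\,n/p-s},& s<n/p,\\ (\log(2/\rho))^{-1/p'},& s=n/p,\\ 1,& s>n/p.\end{cases}
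$$

\begin{theorem}\label{T2}
Let $1<p<q<\infty$ and $s,t\ge0$. A distribution $\mu$ belongs to $M[H^s_p\to H^{-t}_q]$ if and only if the quantity
\begin{equation}\label{balls}
\sup_{z\in\R^n,\ 0<\rho\le1}\left(\frac{\|\mu\|_{H^{-t}_q(B(z,\rho))}}{c_{s,p}(\rho)}+\frac{\|\mu\|_{H^{-s}_{p'}(B(z,\rho))}}{c_{t,q'}(\rho)}\right)
\end{equation}
is finite. This quantity is equivalent to the multiplier norm.
\end{theorem}

These two theorems leave out only the case $p\ge q$, $st=0$. There, up to duality, the target is already a Lebesgue space and no reduction is needed. Thus the whole range of indices is covered.

If $s>n/p$ and $t>n/q'$, then \eqref{balls} is a norm on the right-hand side of \eqref{BS}. It was announced in \cite[Remark 5]{BS} that the hypotheses under which \eqref{BS} was proved are also necessary, the cases $s=n/p$ and $t=n/q'$ being left open. We prove this without exceptions.

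\begin{theorem}\label{T3}
Let $1<p,q<\infty$ and $s,t\ge0$. Equality \eqref{BS} holds if and only if $p\le q$ and one of the conditions \eqref{str} is satisfied.
\end{theorem}

The main new step is Lemma \ref{L2}. The form $\langle\mu,fg\rangle$ is a sum of two paraproducts, and one has to exclude cancellation between them. We majorize $f$ by a positive function $F$, apply $\mu$ to the complex powers $F^{1+\ii y}$, and integrate over $y$. This gives a pointwise bound for the coefficients of a single paraproduct. Neither capacities nor Hilbert space structure are involved, so the argument works for all indices. Its ancestors are the smooth truncation of potentials due to Maz'ya and D.\,R.~Adams (see \cite[\S\,3.3]{AH}) and the use of real powers of equilibrium potentials as test functions in \cite{MV1}. Other borrowed ideas are credited where they occur.

In \S\,2 we fix notation and state the known results on which we rely. Six lemmas are proved in \S\,3, and the theorems are deduced from them in \S\,4.

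\section{BASIC DEFINITIONS AND FACTS}

{\bf 1.} We use the following notation.

\smallskip
1) $C_0^\infty$ and $\cS$ are the spaces of test functions and Schwartz functions on $\R^n$, and $\langle\mu,\cdot\rangle$ is the action of a distribution $\mu$.

2) $\widehat f(\xi)=\int e^{-\ii x\xi}f(x)\,dx$, $\ \langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $m(D)$ is the Fourier multiplier with symbol $m$.

3) $\eta\in C_0^\infty$ is fixed, with $0\le\eta\le1$, $\eta(x)=1$ for $|x|\le1$ and $\eta(x)=0$ for $|x|\ge2$. We put $S_j=\eta(2^{-j}D)$ for $j\ge0$, $S_{-1}=0$, and $\Delta_j=S_j-S_{j-1}$.

4) For the kernels $\varphi,\psi,\kappa,\theta$ a subscript denotes dilation: $\varphi_j(x)=2^{jn}\varphi(2^jx)$.

5) $\cQ_j$ is the family of dyadic cubes of side $2^{-j}$, and $Q_j(x)$ is the cube of $\cQ_j$ containing $x$. The mean of $g$ over a cube $Q$ is $g_Q$, and $E_jg(x)=g_{Q_j(x)}$. Balls $B(z,\rho)$ are open.

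6) $\cM g(x)=\sup_{Q\ni x}|g|_Q$ is the maximal function over all cubes with sides parallel to the axes. A weight $w$ belongs to $A_1$ if $\cM w\le Cw$ a.e.

7) $\|(g_j)\|_{L_r(\ell_2)}=\|(\sum_{j\ge0}|g_j|^2)^{1/2}\|_{L_r}$.
\smallskip

Positive constants $c,C,C_j$ depend only on $n$, the indices and fixed auxiliary functions. The sign $\asymp$ denotes a two-sided estimate with such constants.

\medskip
{\bf 2.} Let $\gamma\in\R$ and $1<r<\infty$. The space $H^\gamma_r$ has the norm $\|J_\gamma u\|_{L_r}$. The space $H^\gamma_{r,\unif}\subset\cS'$ has the norm $\sup_z\|\eta(\cdot-z)u\|_{H^\gamma_r}$. For a ball $B$ we set
$$
\|u\|_{H^\gamma_r(B)}=\inf\{\|v\|_{H^\gamma_r}:\ v=u\text{ in }B\}.
$$

\begin{definition}
The space $M=M[H^s_p\to H^{-t}_q]$ consists of the distributions $\mu$ such that
\begin{equation}\label{def}
\|f\mu\|_{H^{-t}_q}\le \Lambda\|f\|_{H^s_p}\qquad\forall f\in C_0^\infty
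\end{equation}
for some $\Lambda$. The least $\Lambda$ is the norm $\|\mu\|_M$. We also write $X=M[H^s_p\to L_q]$.
\end{definition}

\begin{remark}\label{R1}
By duality, \eqref{def} means that $|\langle\mu,fg\rangle|\le\Lambda\|f\|_{H^s_p}\|g\|_{H^t_{q'}}$ for all $f,g\in C_0^\infty$. Hence the substitution
\begin{equation}\label{sym}
(s,t,p,q)\mapsto(t,s,q',p')
\end{equation}
preserves $M$ and its norm. It also preserves $d$. Taking translates of $\eta$ for $f$, we see that the Banach space $M$ is continuously embedded in $H^{-t}_{q,\unif}\cap H^{-s}_{p',\unif}$.
\end{remark}

\begin{remark}\label{R2}
Estimate \eqref{def} extends to all $f\in C^\infty\cap H^s_p$. Indeed, as $R\to\infty$ we have $\eta(\cdot/R)f\to f$ in $H^s_p$ and $\eta(\cdot/R)f\mu\to f\mu$ in the sense of distributions. For $t=0$ it extends to all $f\in H^s_p$ by Fatou's lemma. The norm $\|b\|_X$ is monotone in $|b|$ and translation invariant, so $\|k*b\|_X\le\|k\|_{L_1}\|b\|_X$. For a function $b$ with values in a Hilbert space, $\|b\|_X$ denotes the $X$-norm of its pointwise norm $|b|$.
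\end{remark}

Put $\theta(x)=\langle x\rangle^{-n-1}$, which is a multiple of the Poisson kernel. If $0\le g\in L_r$, $1\le r<\infty$, then $u=\theta_j*g$ is smooth, and is either positive or identically zero. The corresponding elementary properties of $\theta$ give
\begin{gather}
|\partial^\alpha u|\le C_\alpha2^{j|\alpha|}u,\qquad u(y)\le C(1+2^j|x-y|)^{n+1}u(x),\label{harn}\\
cE_jg\le u\le C\cM g.\label{max}
\end{gather}
We also fix an even real function $\varphi\in C_0^\infty(B(0,1))$ with $\widehat\varphi(\xi)\ne0$ for $|\xi|\le5$. Any nonzero, nonnegative, even test function with small enough support will do.

\begin{definition}\label{D2}
Let $s>0$. With a sequence $h=(h_j)\in L_p(\ell_2)$ of nonnegative functions we associate the functions
$$
u_j=2^{-js}\theta_j*h_j,\qquad F_j=u_0+\dots+u_j,\qquad F_{-1}=0 .
$$
For $t>0$ and a distribution $\mu$ put
$$
a_j[\mu](x)=2^{-jt}\sup_{z\in Q_j(x)}|\varphi_j*\mu(z)|.
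$$
We denote by $P(\mu)\in[0,\infty]$ the least constant such that, for all $h$,
$$
\|(a_j[\mu]\,F_j)\|_{L_q(\ell_2)}\le P(\mu)\,\|h\|_{L_p(\ell_2)} .
$$
Replacing $a_j[\mu]$ by $2^{-jt}|\varphi_j*\mu|$ we obtain a constant $P_0(\mu)\le P(\mu)$. The constant obtained from $P_0(\mu)$ by the substitution \eqref{sym} is denoted by $\widetilde P_0(\mu)$.
\end{definition}

Note that \eqref{harn} holds for $u=F_j$ as well.

\medskip
{\bf 3.} The following results are classical; see \cite{Tr} for A, \cite{GR,RRT} for B--D, and \cite[\S\,1.2]{AH} for E. In them $1<r<\infty$.

\smallskip
A ({\it Littlewood--Paley and Sobolev theorems}). We have $\|f\|_{H^\gamma_r}\asymp\|(2^{j\gamma}\Delta_jf)\|_{L_r(\ell_2)}$. If $p\le q$, then $H^s_p\subset H^{s-d}_q$ continuously.

B ({\it Fefferman--Stein inequality}). $\|(\cM g_j)\|_{L_r(\ell_2)}\le C\|(g_j)\|_{L_r(\ell_2)}$.

C ({\it Coifman--Rochberg theorem}). If $0<\varepsilon<1$ and $\cM g<\infty$ a.e., then $(\cM g)^\varepsilon\in A_1$, with a constant depending only on $n$ and $\varepsilon$.

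D ({\it Weighted Calder\'on--Zygmund theorem}). Let $\cH_1,\cH_2$ be separable Hilbert spaces. Suppose that convolution with an operator-valued kernel $\cK$ is bounded from $L_2(\cH_1)$ to $L_2(\cH_2)$, and that $\|\partial^\alpha\cK(x)\|\le C|x|^{-n-|\alpha|}$ for $x\ne0$, $|\alpha|\le1$. Then it is bounded from $L_r(w;\cH_1)$ to $L_r(w;\cH_2)$ for every $w\in A_1$. The bound depends on $w$ only through its $A_1$ constant.

E ({\it The Bessel kernel}). For $s>0$ the operator $J_{-s}$ is convolution with a positive, radially decreasing function $G_s$ that decays exponentially. For $|x|\le1$ it is comparable to $|x|^{s-n}$, $\log(2/|x|)$ or $1$, according as $s<n$, $s=n$ or $s>n$.
\smallskip

From \eqref{max} and B we get, in the notation of Definition \ref{D2},
\begin{equation}\label{uj}
\|(2^{js}u_j)\|_{L_p(\ell_2)}\le C\|h\|_{L_p(\ell_2)}.
\end{equation}
Since $\Delta_jf=S_{j+1}\Delta_jf$, we have $|\Delta_jf|\le C\theta_j*|\Delta_jf|$. Thus for $f\in\cS$ the choice $h_j=2^{js}|\Delta_jf|$ gives
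\begin{equation}\label{maj}
|S_jf|\le CF_j,\qquad\|h\|_{L_p(\ell_2)}\le C\|f\|_{H^s_p}.
\end{equation}

Finally, we recall the descriptions of $X$ for $s>0$ and $p\ge q$. They are not used in the proofs of the theorems. If $p=q$, then (see \cite[Ch.~7]{AH}, \cite[Ch.~3]{MSh})
$$
\|b\|_X\asymp\sup_e\frac{\|b\|_{L_p(e)}}{\capa_{s,p}(e)^{1/p}},\qquad
\capa_{s,p}(e)=\inf\{\|f\|^p_{H^s_p}:f\in C_0^\infty,\ f\ge1\text{ on }e\}.
$$
This turns Theorem \ref{T1} into the Corollary. If $p>q$, put $d\nu=|b|^qdx$ for $b\in L_{q,\mathrm{loc}}$, and $\overline G_s(\rho)=\rho^{-n}\int_0^\rho G_s(\tau)\tau^{n-1}d\tau$. By \cite[Theorem C]{COV}, $b\in X$ if and only if the function
$$
x\mapsto\int_0^\infty G_s(\rho)\bigl(\overline G_s(\rho)\,\nu(B(x,\rho))\bigr)^{p'-1}\rho^{n-1}d\rho
$$
belongs to $L_{q(p-1)/(p-q)}(\nu)$.

\section{SIX LEMMAS}

The first lemma contains two standard estimates. We prove them in the form needed below.

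\begin{lemma}\label{L1}
{\rm a)} Let $s>0$ and let $K>s$ be an even integer. If $w_0,\dots,w_N$ are smooth and $|\partial^\alpha w_j|\le2^{j|\alpha|}v_j$ for $|\alpha|\le K$, then
$$
\Bigl\|\sum_jw_j\Bigr\|_{H^s_p}\le C\|(2^{js}v_j)\|_{L_p(\ell_2)},
$$
with $C$ independent of $N$.

{\rm b)} If $t>0$, then $\|(a_j[v])\|_{L_q(\ell_2)}\le C\|v\|_{H^{-t}_q}$ for all $v\in H^{-t}_q$.
\end{lemma}

\begin{proof}
For even $K$ the operator $|D|^K$ is differential. Choose $\psi\in\cS$ with $\widehat\psi(\xi)=|\xi|^{-K}$ for $1/2\le|\xi|\le2$. Then
\begin{equation}\label{psi}
\Delta_kv=2^{-kK}\psi_k*|D|^K\Delta_kv,\qquad k\ge1,\ v\in\cS'.
\end{equation}

a) Using \eqref{psi} for $k>j$, we get $|\Delta_kw_j|\le C\min(1,2^{(j-k)K})\cM v_j$. Hence
$$
2^{ks}\Bigl|\Delta_k\sum_jw_j\Bigr|\le C\sum_j2^{(k-j)s}\min(1,2^{(j-k)K})\,\cM(2^{js}v_j).
$$
Since $0<s<K$, the right-hand side is a discrete convolution with a summable sequence. It remains to apply Young's inequality, A and B.

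b) Take an even $K>t$. For $k>j$, formula \eqref{psi} gives
$$
\varphi_j*\Delta_kv=2^{(j-k)K}(|D|^K\varphi)_j*\psi_k*\Delta_kv,
$$
and $|(|D|^K\varphi)_j*\psi_k|\le C\theta_j*\theta_k\le C\theta_j$. Thus $|\varphi_j*\Delta_kv|\le C\min(1,2^{(j-k)K})\,\theta_j*|\Delta_kv|$ for all $j,k\ge0$. By \eqref{harn} and \eqref{max},
$$
a_j[v]\le C\sum_k2^{(k-j)t}\min(1,2^{(j-k)K})\,\cM(2^{-kt}\Delta_kv),
$$
and we conclude as in a).
\end{proof}

The next lemma is the key to the paper. The telescoping sum at the start of its proof is Y.~Meyer's device for estimating compositions \cite{Me}.

\begin{lemma}\label{L2}
Let $s,t>0$ and $1<p,q<\infty$. Then $P(\mu)\le C\|\mu\|_M$ for all $\mu\in M$.
\end{lemma}

\begin{proof}
Fix $h$ and an integer $N\ge0$, and put $F=F_N$. We may assume that $F$ is not identically zero, so it is smooth and positive. For $y\in\R$ write, with the convention $0^{1+\ii y}=0$,
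$$
F^{1+\ii y}=\sum_{j=0}^Nw_j,\qquad w_j=F_j^{1+\ii y}-F_{j-1}^{1+\ii y}.
$$
If $u_j\equiv0$, then $w_j=0$. Otherwise
$$
w_j=(1+\ii y)\,u_j\int_0^1(F_{j-1}+\tau u_j)^{\ii y}\,d\tau .
$$
For $0<\tau\le1$ the positive function $v=F_{j-1}+\tau u_j$ satisfies $|\partial^\alpha v|\le C_\alpha2^{j|\alpha|}v$. By the chain rule, $|\partial^\alpha v^{\ii y}|\le C_\alpha(1+|y|)^{|\alpha|}2^{j|\alpha|}$. Fix an even $K>s$. The Leibniz rule now gives
$$
|\partial^\alpha w_j|\le C(1+|y|)^{K+1}2^{j|\alpha|}u_j,\qquad|\alpha|\le K.
$$
By Lemma \ref{L1}\,a) and \eqref{uj},
\begin{equation}\label{power}
\|F^{1+\ii y}\|_{H^s_p}\le C(1+|y|)^{K+1}\|h\|_{L_p(\ell_2)} .
\end{equation}

Take a Schwartz function on $\R$ that equals $e^{-\tau}$ for $\tau\ge0$, and write it as $\int\omega(y)e^{\ii y\tau}dy$ with $\omega\in\cS(\R)$. Substituting $\tau=\log v$, we obtain
\begin{equation}\label{mellin}
\int_\R\omega(y)\,v^{1+\ii y}\,dy=1\qquad\text{for all numbers }v\ge1 .
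\end{equation}
Let $j\le N$, $x\in\R^n$, $z\in Q_j(x)$ and $\zeta=\varphi_j(z-\cdot)$. The support of $\zeta$ lies within distance $(1+\sqrt n)2^{-j}$ of $x$. By \eqref{harn}, on this support
$$
F\ge F_j\ge\lambda:=cF_j(x).
$$
If $\lambda>0$, we apply \eqref{mellin} with $v=F/\lambda$ and find
$$
\lambda\zeta=\int_\R\omega(y)\,\lambda^{-\ii y}F^{1+\ii y}\zeta\,dy .
$$
The integrands have a common compact support, and the integral converges uniformly together with all derivatives. So we may apply $\mu$ under the integral sign. Since $|\lambda^{-\ii y}|=1$, this gives
$$
\lambda\,|\varphi_j*\mu(z)|\le\int_\R|\omega(y)|\,\bigl|\varphi_j*(F^{1+\ii y}\mu)(z)\bigr|\,dy ,
$$
which is trivially true for $\lambda=0$ as well. Taking the supremum over $z$, we get
$$
F_j(x)\,a_j[\mu](x)\le C\int_\R|\omega(y)|\;a_j[F^{1+\ii y}\mu](x)\,dy,\qquad j\le N.
$$
The distribution $F^{1+\ii y}\mu$ depends on neither $j$ nor $x$. Hence Minkowski's inequality, Lemma \ref{L1}\,b), Remark \ref{R2} and \eqref{power} yield
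$$
\|(a_j[\mu]F_j)_{j\le N}\|_{L_q(\ell_2)}\le C\int_\R|\omega(y)|\,\|F^{1+\ii y}\mu\|_{H^{-t}_q}\,dy\le C\|\mu\|_M\|h\|_{L_p(\ell_2)} .
$$
It remains to let $N\to\infty$.
\end{proof}

The converse estimate comes from the usual paraproduct decomposition (see \cite[Ch.~4]{RS}).

\begin{lemma}\label{L3}
Let $s,t>0$, $1<p,q<\infty$ and $\mu\in\cS'$. Then $\|\mu\|_M\le C\bigl(P_0(\mu)+\widetilde P_0(\mu)\bigr)$.
\end{lemma}

\begin{proof}
For $f,g\in C_0^\infty$ we have, with convergence in $\cS$,
$$
fg=\lim_{N\to\infty}S_Nf\,S_Ng=\sum_{j\ge0}(S_jf\,\Delta_jg+S_{j-1}g\,\Delta_jf).
$$
Choose $\kappa\in\cS$ with $\widehat\kappa\,\widehat\varphi=1$ for $|\xi|\le4$. The spectrum of $S_jf\,\Delta_jg$ lies in the ball $|\xi|\le2^{j+2}$, so convolution with $\varphi_j*\kappa_j$ leaves this function unchanged. Take $h$ as in \eqref{maj}. By \eqref{harn} and the bound $(1+|x|)^{n+1}|\kappa(x)|\le C\theta(x)$,
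$$
|\langle\mu,S_jf\,\Delta_jg\rangle|\le\int|\varphi_j*\mu|\,|\kappa_j*(S_jf\,\Delta_jg)|\,dx\le C\int|\varphi_j*\mu|\,F_j\,(\theta_j*|\Delta_jg|)\,dx .
$$
We sum over $j$ and use the Cauchy--Schwarz and H\"older inequalities, then \eqref{max}, A and B:
\begin{align*}
\sum_j|\langle\mu,S_jf\,\Delta_jg\rangle|&\le CP_0(\mu)\|h\|_{L_p(\ell_2)}\|(2^{jt}\theta_j*|\Delta_jg|)\|_{L_{q'}(\ell_2)}\\
&\le CP_0(\mu)\|f\|_{H^s_p}\|g\|_{H^t_{q'}} .
\end{align*}
The terms $S_{j-1}g\,\Delta_jf$ are estimated in the same way, with $\widetilde P_0(\mu)$ in place of $P_0(\mu)$.
\end{proof}

We now pass from the constant $P(\mu)$ to a norm in $X$.

\begin{lemma}\label{L4}
Let $s>\max(0,d)$ and $t>0$. Then $\bigl\|(\sum_ja_j[\mu]^2)^{1/2}\bigr\|_X\le CP(\mu)$.
\end{lemma}

\begin{proof}
Write $a_j=a_j[\mu]$ and assume that $P=P(\mu)<\infty$. Let $f\in C_0^\infty$. By \eqref{maj}, $\|(a_jS_jf)\|_{L_q(\ell_2)}\le CP\|f\|_{H^s_p}$. So it suffices to prove that
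\begin{equation}\label{tail}
\|(a_j(f-S_jf))\|_{L_q(\ell_2)}\le CP\|f\|_{H^s_p}.
\end{equation}
Since $f-S_jf=\sum_{k>j}\Delta_kf$, Young's inequality and A give
\begin{equation}\label{approx}
\|(2^{j\gamma}(f-S_jf))\|_{L_r(\ell_2)}\le C\|f\|_{H^\gamma_r},\qquad\gamma>0,\ 1<r<\infty .
\end{equation}
Put $b_j=2^{-js}a_j$. If each $h_j$ is constant on the cubes of $\cQ_j$, then $F_j\ge c2^{-js}h_j$ by \eqref{max}. For such $h$ we therefore have
\begin{equation}\label{diag}
\|(b_jh_j)\|_{L_q(\ell_2)}\le CP\|h\|_{L_p(\ell_2)} .
\end{equation}

Let $p\le q$. Take a sequence $h$ whose only nonzero term $h_j$ is the indicator of a cube of $\cQ_j$. Since $b_j$ is constant on this cube, \eqref{diag} shows that $a_j\le CP\,2^{j(s-d)}$. Now \eqref{tail} follows from \eqref{approx} with $\gamma=s-d$, $r=q$, and from the embedding $H^s_p\subset H^{s-d}_q$.

Let $p>q$, and define $r$ by $1/r=1/q-1/p$. By H\"older's inequality and \eqref{approx} for the space $H^s_p$, it suffices to show that $b=\sup_jb_j$ satisfies $\|b\|_{L_r}\le CP$. Replace $b_j$ by zero for $j>N$, and replace every $b_j$ by zero outside $[-N,N)^n$. This preserves \eqref{diag} and makes $\|b\|_{L_r}$ finite, and the general case follows by monotone convergence.

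Call an index $j$ a record at $x$ if there is an integer $l$ such that $b_j(x)\ge2^l$ and $b_k(x)<2^l$ for all $k<j$. Put $h_j(x)=b_j(x)^{r/p}$ if $j$ is a record at $x$, and $h_j(x)=0$ otherwise. Then $h_j$ is constant on the cubes of $\cQ_j$. If $b(x)>0$, the record values at $x$ lie in distinct intervals $[2^l,2^{l+1})$, and the largest of them is at least $b(x)/2$. Hence
$$
\Bigl(\sum_jh_j^2\Bigr)^{1/2}\le Cb^{r/p},\qquad\max_jb_jh_j\ge(b/2)^{1+r/p}=(b/2)^{r/q}.
$$
By \eqref{diag}, $\|b\|_{L_r}^{r/q}\le CP\|b\|_{L_r}^{r/p}$. Since $r/q-r/p=1$, this is the required bound.
\end{proof}

The next lemma shows that Fourier multipliers of order zero act in $X$. For $p=q$ the use of $A_1$ weights for such purposes goes back to Maz'ya and Verbitsky \cite{MV0}, and Littlewood--Paley theory in $X$ was developed by K.\,H.~Ooi \cite{Ooi}. The extension of a local weight by reflections is taken from V.\,S.~Rychkov \cite{Ry}.

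\begin{lemma}\label{L5}
Let $s>\max(0,d)$. Let $\cH_1,\cH_2$ be separable Hilbert spaces, and let $m(\xi)\colon\cH_1\to\cH_2$ be a smooth family of bounded operators such that
\begin{equation}\label{symbol}
\|\partial^\alpha m(\xi)\|\le C_\alpha\langle\xi\rangle^{-|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
Then $\|m(D)b\|_X\le C\|b\|_X$ for every $\cH_1$-valued function $b$ with $\|b\|_X<\infty$.
\end{lemma}

\begin{proof}
Fix a nonzero $f\in C_0^\infty$. We first construct a majorant of $f$ whose $q$-th power is a local $A_1$ weight. Choose $1<p_0<p_1<p$ with
$$
0\le\delta:=n/p_0-n/q<s .
$$
This is possible: take $p_0=q$ if $p>q$, and $p_0$ close to $p$ otherwise. Put
$$
g=\bigl(\cM(|J_sf|^{p_1})\bigr)^{1/p_1},\qquad W=\sum_{j\ge0}2^{-js}\theta_j*g .
$$
Then $|J_sf|\le g$ and $\|g\|_{L_p}\le C\|f\|_{H^s_p}$. By C, $\cM(g^{p_0})\le Cg^{p_0}$ a.e.

The kernel $\sum_j2^{-js}\theta_j(x)$ is comparable to $\theta(x)$ for $|x|\ge1$, and to $\sum_{2^j|x|\le1}2^{j(n-s)}$ for $|x|\le1$. By E it is therefore comparable to $G_s+\theta$. Since $\theta\le CG_s*\theta$, we obtain $cG_s*g\le W\le CG_s*(g+\theta*g)$. In view of Remark \ref{R2},
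\begin{equation}\label{W}
|f|\le CW,\qquad\bigl\||b|\,W\bigr\|_{L_q}\le C\|b\|_X\|f\|_{H^s_p}.
\end{equation}

We claim that every cube $Q$ of side at most $1$ satisfies
\begin{equation}\label{A1}
\bigl((W^q)_Q\bigr)^{1/q}\le C\inf_QW .
\end{equation}
Let the side of $Q$ lie in $(2^{-k-1},2^{-k}]$, and put $\lambda=\essinf_Qg$. By \eqref{harn}, the terms of $W$ with $j\le k$ add up to at most $C\inf_QW$ on $Q$. By \eqref{harn} and \eqref{max}, $\theta_k*g^{p_0}\le C\lambda^{p_0}$ on $Q$. For $j>k$ we have $\theta_j\le2^{(j-k)n}\theta_k$, so H\"older's inequality gives
$$
(\theta_j*g)^{p_0}\le C\,\theta_j*g^{p_0}\le C\min\bigl(2^{(j-k)n}\lambda^{p_0},\,g^{p_0}\bigr)\quad\text{a.e. on }Q .
$$
As $(g^{p_0})_Q\le C\lambda^{p_0}$ and $q\ge p_0$, it follows that
$$
\bigl((\theta_j*g)^q\bigr)_Q\le C\bigl(2^{(j-k)n/p_0}\lambda\bigr)^{q-p_0}\lambda^{p_0}=C\bigl(2^{(j-k)\delta}\lambda\bigr)^q .
$$
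Thus the terms with $j>k$ contribute to the left-hand side of \eqref{A1} at most
$$
C\sum_{j>k}2^{-js}2^{(j-k)\delta}\lambda\le C2^{-ks}\lambda\le C\inf_Q\,2^{-ks}\theta_k*g\le C\inf_QW .
$$
This proves \eqref{A1}.

Split the kernel $\cK$ of $m(D)$ into $\cK_0=\eta(8\,\cdot)\cK$ and $\cK_1=\cK-\cK_0$. By \eqref{symbol}, $\cK_1$ is a Schwartz function, so $\|\cK_1*b\|_X\le C\|b\|_X$ by Remark \ref{R2}. The kernel $\cK_0$ is supported in $|x|\le1/4$. Its symbol satisfies \eqref{symbol}, so it meets the hypotheses of D.

Let $Q\in\cQ_1$, and let $Q^*$ be the concentric unit cube. Extend $W^q|_{Q^*}$ to a weight $w$ on $\R^n$ by successive reflections in the faces. The folding map $\R^n\to Q^*$ sends a cube of side $\ell\le1$, with multiplicity at most $2^n$, into a cube of side $\ell$ contained in $Q^*$. On a cube of side greater than $1$, the mean of $w$ is at most $C(W^q)_{Q^*}$. Hence \eqref{A1} shows that $w\in A_1$, with a constant independent of $Q$ and $f$. Since $\cK_0*b=\cK_0*(b1_{Q^*})$ in the interior of $Q$, statement D gives
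$$
\int_Q|\cK_0*b|^qW^q\,dx\le C\int_{Q^*}|b|^qW^q\,dx .
$$
Summing over $Q$ and using \eqref{W}, we get $\bigl\|f\,|\cK_0*b|\bigr\|_{L_q}\le C\|b\|_X\|f\|_{H^s_p}$.
\end{proof}

The last lemma is a dyadic variant of the trace theorem of D.\,R.~Adams (see \cite[Ch.~7]{AH}), in which the density may depend on the scale.

\begin{lemma}\label{L6}
Let $s>0$, $1<p<q<\infty$ and $c_k=c_{s,p}(2^{-k})$. Let $V_0\ge V_1\ge\dots\ge0$ be measurable functions such that $\|V_k\|_{L_q(Q)}\le c_k$ for all $k\ge0$ and $Q\in\cQ_k$. For $0\le g\in L_p$ put $U_k=\sum_{j=0}^k2^{-js}E_jg$. Then
$$
\bigl\|\sup_kU_kV_k\bigr\|_{L_q}\le C\|g\|_{L_p}.
$$
\end{lemma}

\begin{proof}
Fix $r\in(p,q)$ and consider the sublinear operator
$$
(Tv)(j)=\Bigl(\sum_{Q\in\cQ_j}|v_Q|^r\Bigr)^{1/r},\qquad j\ge0 .
$$
For $1\le a\le r$ we have $(Tv)(j)\le2^{jn/a}\|v\|_{L_a}$. So, if the point $j$ is given the mass $2^{-jn}$, then $T$ is of weak type $(a,a)$. By the Marcinkiewicz theorem it is of strong type $(p,p)$. Assume that $\|g\|_{L_p}=1$. Then the numbers $\beta_j=2^{-jn/p}(Tg)(j)$ satisfy $\sum_j\beta_j^p\le C$.

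It suffices to bound the $L_q$-norm of $U_{k(x)}(x)V_{k(x)}(x)$ uniformly over bounded measurable functions $k(x)$ with values in $\{0,1,2,\dots\}$. Put
$$
d\nu=V_{k(x)}(x)^q\,dx,\qquad e_j=2^{-js}E_jg\cdot1_{\{k(x)\ge j\}},\qquad Z=\sum_je_j .
$$
We have to show that $\|Z\|_{L_q(\nu)}\le C$. Since the sequence $V_k$ decreases, $\nu(Q\cap\{k(x)\ge j\})\le c_j^q$ for $Q\in\cQ_j$. With $w_j=2^{j(n/p-s)}$ we thus have
$$
\sup e_j\le w_j\beta_j,\qquad\|e_j\|_{L_r(\nu)}\le w_j\beta_jc_j^{q/r}.
$$
The increasing sequence $\gamma_j=(w_0^{p'}+\dots+w_j^{p'})^{1/p'}$ satisfies $\gamma_j\asymp1/c_j$ in each of the three cases in the definition of $c_{s,p}$. For $l\in\mathbb Z$ put
$$
I_l=\{j:2^l\le\gamma_j<2^{l+1}\},\qquad Z_l=\sum_{j\in I_l}e_j,\qquad\sigma_l=\Bigl(\sum_{j\in I_l}\beta_j^p\Bigr)^{1/p}.
$$
Then $\sum_l\sigma_l^p\le C$ and $(\sum_{j\in I_l}w_j^{p'})^{1/p'}\le2^{l+1}$. H\"older's inequality gives
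$$
\sup Z_l\le C2^l,\qquad\|Z_l\|_{L_r(\nu)}\le C2^{l(1-q/r)}\sigma_l .
$$
In particular, $\sum_{l\le m}Z_l\le C_12^m$ for all $m\in\mathbb Z$. Applying Chebyshev's inequality to $\sum_{l>m}Z_l$, we find
$$
2^{mq}\,\nu\{Z>2C_12^m\}\le C\Bigl(\sum_{l>m}2^{(l-m)(1-q/r)}\sigma_l\Bigr)^r .
$$
We sum over $m$. Since $p<r<q$, Young's inequality yields $\int Z^q\,d\nu\le C\sum_l\sigma_l^r\le C$.
\end{proof}

\section{PROOFS OF THE MAIN THEOREMS}

{\bf Proof of Theorem \ref{T1}.}

\step1 For $\mu\in\cS'$ put $b=(2^{-jt}\varphi_j*\mu)_{j\ge0}$. We show that
\begin{equation}\label{LP}
\|b\|_X\asymp\|J_{-t}\mu\|_X,
\end{equation}
where finiteness of either side implies finiteness of the other. We have $b=m(D)J_{-t}\mu$, where $m(\xi)\colon\mathbb C\to\ell_2$ has the components $m_j(\xi)=2^{-jt}\langle\xi\rangle^t\,\widehat\varphi(2^{-j}\xi)$. Since $\widehat\varphi\in\cS$,
$$
|\partial^\alpha m_j(\xi)|\le C_\alpha\langle\xi\rangle^{-|\alpha|}\frac{(2^{-j}\langle\xi\rangle)^t}{(1+2^{-j}\langle\xi\rangle)^{t+1}} .
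$$
As $t>0$, the sum of these fractions over $j$ is bounded uniformly in $\xi$. So $m$ satisfies \eqref{symbol}. The component with $2^j\le\langle\xi\rangle<2^{j+1}$ shows that $\|m(\xi)\|\ge c$. Hence the left inverse $\|m(\xi)\|^{-2}m(\xi)^*\colon\ell_2\to\mathbb C$ also satisfies \eqref{symbol}. Lemma \ref{L5}, applied to these two symbols, gives \eqref{LP}.

\step2 Let $\mu\in M$. Then $\mu\in\cS'$ by Remark \ref{R1}, and $|b|\le(\sum_ja_j[\mu]^2)^{1/2}$. By \eqref{LP} and Lemmas \ref{L4} and \ref{L2},
$$
\|J_{-t}\mu\|_X\le C\|b\|_X\le CP(\mu)\le C\|\mu\|_M .
$$
The hypotheses of the theorem are invariant under \eqref{sym}. Therefore we also have $\|J_{-s}\mu\|_{M[H^t_{q'}\to L_{p'}]}\le C\|\mu\|_M$.

\step3 Conversely, let $\mu\in\cS'$ satisfy both conditions of the theorem. By Lemma \ref{L1}\,a) and \eqref{uj}, $\|F_N\|_{H^s_p}\le C\|h\|_{L_p(\ell_2)}$ for all $h$ and $N$. Since $F_j\le F_N$ for $j\le N$, we obtain
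$$
\|(2^{-jt}(\varphi_j*\mu)F_j)_{j\le N}\|_{L_q(\ell_2)}\le\bigl\||b|\,F_N\bigr\|_{L_q}\le C\|b\|_X\|h\|_{L_p(\ell_2)} .
$$
Together with \eqref{LP} this gives $P_0(\mu)\le C\|J_{-t}\mu\|_X$. By symmetry, $\widetilde P_0(\mu)\le C\|J_{-s}\mu\|_{M[H^t_{q'}\to L_{p'}]}$. Lemma \ref{L3} completes the proof. \qed

\begin{remark}
The threshold $d$ in Theorem \ref{T1} cannot be lowered. Let $0<s<d\le s+t$. Then $1\in M$ by the Sobolev theorem. On the other hand, testing $b\in X$ on $\eta(2^k(\cdot-z))$ shows that the mean of $|b|^q$ over $B(z,2^{-k})$ is $O(2^{kq(s-d)})$. Hence $X=\{0\}$. Such indices are covered by Theorem \ref{T2}.
\end{remark}

\medskip
{\bf Proof of Theorem \ref{T2}.}

\step1 For every ball $B=B(z,\rho)$ with $\rho\le1$ there is a function $f_B\in C_0^\infty$ such that
\begin{equation}\label{cut}
f_B=1\ \text{ on }B,\qquad\|f_B\|_{H^s_p}\le Cc_{s,p}(\rho).
\end{equation}
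To see this, let $z=0$ and $2^{-k-1}<\rho\le2^{-k}$. For $s>n/p$ take $f_B=\eta$. For $s<n/p$ take $f_B=\eta(2^k\cdot)$, whose norm is at most $C2^{k(s-n/p)}$. For $s=n/p$ take $f_B=(k+1)^{-1}\sum_{j=0}^k\eta(2^j\cdot)$. In the last case Lemma \ref{L1}\,a) gives
$$
\|f_B\|_{H^s_p}\le\frac C{k+1}\Bigl(\int_{|x|\le2}\min(2^{kn},|x|^{-n})\,dx\Bigr)^{1/p}\le C(k+1)^{-1/p'}.
$$

If $\mu\in M$, then $f_B\mu=\mu$ in $B$, so $\|\mu\|_{H^{-t}_q(B)}\le Cc_{s,p}(\rho)\|\mu\|_M$. By the symmetry \eqref{sym}, the whole quantity \eqref{balls} is at most $C\|\mu\|_M$.

\step2 Conversely, suppose that \eqref{balls} is at most $1$. A partition of unity shows that $\|\mu\|_{H^{-t}_{q,\unif}}\le C$. In particular, $\mu\in\cS'$. For $Q\in\cQ_k$, $k\ge0$, let $B_Q$ be the concentric ball of radius $(1+\sqrt n)2^{-k}$. Then
\begin{equation}\label{BQ}
\|\mu\|_{H^{-t}_q(B_Q)}\le Cc_{s,p}(2^{-k}).
\end{equation}
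This follows from the hypothesis if the radius is at most $1$, and from the uniformly local bound for the finitely many other values of $k$.

\step3 Let $s,t>0$. Put $a_j=a_j[\mu]$ and $V_k=(\sum_{j\ge k}a_j^2)^{1/2}$. On a cube $Q\in\cQ_k$ the function $V_k$ depends only on the restriction of $\mu$ to $B_Q$. Applying Lemma \ref{L1}\,b) to extensions of this restriction, we deduce from \eqref{BQ} that $\|V_k\|_{L_q(Q)}\le Cc_{s,p}(2^{-k})$. So Lemma \ref{L6} applies to the functions $V_k/C$.

Given $h$, put $g=\sup_j2^{js}u_j$, define $U_j$ as in Lemma \ref{L6}, and let $U=\sup_jU_j$. By \eqref{harn} we have $u_j\le CE_ju_j\le C2^{-js}E_jg$. Together with \eqref{uj} this gives
\begin{equation}\label{U}
F_j\le CU_j,\qquad\|g\|_{L_p}\le C\|h\|_{L_p(\ell_2)} .
\end{equation}

\step4 We replace each cube by a subset of at least half its measure, as in \cite{FJ}. Since $s>0$,
$$
E_jU=U_j+\sum_{k>j}2^{-ks}E_jg\le C_2U_j .
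$$
By Chebyshev's inequality, the set $\Omega_j=\{U\le2C_2U_j\}$ occupies at least half of each cube of $\cQ_j$. The function $a_jU_j$ is constant on these cubes, so $a_jU_j\le2\cM(a_jU_j1_{\Omega_j})$. If $k$ is the first index with $x\in\Omega_k$, then at the point $x$
$$
\Bigl(\sum_ja_j^2U_j^21_{\Omega_j}\Bigr)^{1/2}\le UV_k\le2C_2U_kV_k .
$$
If there is no such index, the left-hand side vanishes. By \eqref{U}, B and Lemma \ref{L6},
$$
\|(a_jF_j)\|_{L_q(\ell_2)}\le C\|(a_jU_j1_{\Omega_j})\|_{L_q(\ell_2)}\le C\bigl\|\sup_kU_kV_k\bigr\|_{L_q}\le C\|h\|_{L_p(\ell_2)} .
$$
Thus $P_0(\mu)\le P(\mu)\le C$. The substitution \eqref{sym} preserves both \eqref{balls} and the inequality $p<q$, so $\widetilde P_0(\mu)\le C$ as well. Lemma \ref{L3} gives $\|\mu\|_M\le C$.

\step5 It remains to consider the case $st=0$. Let $t=0<s$. Then $\mu\in L_{q,\mathrm{loc}}$, and by \eqref{BQ} Lemma \ref{L6} applies with $V_k=|\mu|/C$ for all $k$. For $f\in C_0^\infty$ take $h$ as in \eqref{maj}, and $g$, $U$ as in Step 3. Then $|f|\le\sup_j|S_jf|\le CU$ by \eqref{maj} and \eqref{U}. Hence $\|f\mu\|_{L_q}\le C\|f\|_{H^s_p}$. The case $s=0<t$ follows by \eqref{sym}. If $s=t=0$, the mean of $|\mu|^q$ over $B(z,\rho)$ is $O(\rho^{qd})$ with $d>0$, and so $\mu=0$. \qed

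\medskip
{\bf Proof of Theorem \ref{T3}.} Sufficiency is \cite[Theorem 1]{BS}. To prove necessity, denote the right-hand side of \eqref{BS} by $Y$ and suppose that $M=Y$. By Remark \ref{R1} and the open mapping theorem,
\begin{equation}\label{MY}
\|\mu\|_M\le C\|\mu\|_Y\le C\bigl(\|\mu\|_{H^{-t}_q}+\|\mu\|_{H^{-s}_{p'}}\bigr),\qquad\mu\in C_0^\infty .
\end{equation}

\step1 Since $1\in Y$, we have a continuous embedding $H^s_p\subset H^{-t}_q$. Testing it on a sum of $N$ widely separated translates of $\eta$ gives $N^{1/q}\le CN^{1/p}$. Hence $p\le q$.

\step2 Suppose that both conditions \eqref{str} fail. By \eqref{sym} we may assume that either $s>t$, or $s=t$ and $p'\le q$. In both cases $s\le n/p$, so $c_{s,p}(\rho)\to0$ as $\rho\to0$.

Let $B=B(0,\rho)$, $\rho\le1$, and take a nonzero $\zeta\in C_0^\infty(B)$. For every $\gamma\in\R$, as $\lambda\to+\infty$,
$$
\lambda^{-\gamma}\langle\xi+(\lambda,0,\dots,0)\rangle^\gamma\,\widehat\zeta(\xi)\to\widehat\zeta(\xi)\quad\text{in }\cS .
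$$
Therefore $\lambda^{-\gamma}\|e^{\ii\lambda x_1}\zeta\|_{H^\gamma_r}\to\|\zeta\|_{L_r}$ for $1<r<\infty$. For $\mu_\lambda=\lambda^te^{\ii\lambda x_1}\zeta$ this gives
$$
\lim_{\lambda\to\infty}\|\mu_\lambda\|_{H^{-t}_q}=\|\zeta\|_{L_q},\qquad\lim_{\lambda\to\infty}\|\mu_\lambda\|_{H^{-s}_{p'}}\le C\|\zeta\|_{L_q}.
$$
Indeed, the second limit is $0$ if $s>t$, and it is $\|\zeta\|_{L_{p'}}$ with $p'\le q$ if $s=t$.

The construction of $f_B$ in \eqref{cut} does not involve $q$, and $f_B\mu_\lambda=\mu_\lambda$. So \eqref{MY} yields
$$
\|\mu_\lambda\|_{H^{-t}_q}\le Cc_{s,p}(\rho)\bigl(\|\mu_\lambda\|_{H^{-t}_q}+\|\mu_\lambda\|_{H^{-s}_{p'}}\bigr).
$$
Letting $\lambda\to\infty$, we get $1\le Cc_{s,p}(\rho)$ with $C$ independent of $\rho$. This is false for small $\rho$. \qed

\begin{thebibliography}{99}

\bibitem{AH} Adams~D.\,R., Hedberg~L.\,I., \emph{Function spaces and potential theory}, Springer, Berlin, 1996.

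\bibitem{BSh} Bak~J.-G., Shkalikov~A.\,A., \emph{Multipliers in dual Sobolev spaces and Schr\"odinger operators with distribution potentials}, Mat. Zametki, {\bf 71} (2002), no.~5, 643--651.

\bibitem{Bel} Belyaev~A.\,A., \emph{Characterization of spaces of multipliers for Bessel potential spaces}, Math. Notes, {\bf 96} (2014), no.~5, 634--646.

\bibitem{BS} Belyaev~A.\,A., Shkalikov~A.\,A., \emph{Multipliers in Bessel potential spaces. The case of different sign smooth indices}, arXiv:1801.01830.

\bibitem{BS2} Belyaev~A.\,A., Shkalikov~A.\,A., \emph{Sharp embeddings of uniformly localized Bessel potential spaces into multiplier spaces}, arXiv:1912.03745.

\bibitem{BS3} Belyaev~A.\,A., Shkalikov~A.\,A., \emph{Multipliers in the scale of periodic Bessel potential spaces with smoothness indices of different signs}, arXiv:2212.05681.

\bibitem{CFO} Cascante~C., F\`abrega~J., Ortega~J.\,M., \emph{Bilinear forms on homogeneous Sobolev spaces}, J. Math. Anal. Appl., {\bf 457} (2018).

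\bibitem{CO} Cascante~C., Ortega~J.\,M., \emph{Bilinear forms on non-homogeneous Sobolev spaces}, Forum Math., {\bf 32} (2020).

\bibitem{COV} Cascante~C., Ortega~J.\,M., Verbitsky~I.\,E., \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J., {\bf 53} (2004); arXiv:math/0309286.

\bibitem{FJ} Frazier~M., Jawerth~B., \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal., {\bf 93} (1990), 34--170.

\bibitem{LRG} Gala~S., Lemari\'e-Rieusset~P.\,G., \emph{Multipliers between Sobolev spaces and fractional differentiation}, J. Math. Anal. Appl., {\bf 322} (2006), no.~2, 1030--1054.

\bibitem{GR} Garc\'{\i}a-Cuerva~J., Rubio de Francia~J.\,L., \emph{Weighted norm inequalities and related topics}, North-Holland, Amsterdam, 1985.

\bibitem{MSh} Maz'ya~V.\,G., Shaposhnikova~T.\,O., \emph{Theory of Sobolev multipliers with applications to differential and integral operators}, Springer, Berlin, 2009.

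\bibitem{MV0} Maz'ya~V.\,G., Verbitsky~I.\,E., \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat., {\bf 33} (1995), 81--115.

\bibitem{MV1} Maz'ya~V.\,G., Verbitsky~I.\,E., \emph{The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math., {\bf 188} (2002), 263--302.

\bibitem{MV2} Maz'ya~V.\,G., Verbitsky~I.\,E., \emph{The form boundedness criterion for the relativistic Schr\"odinger operator}, Ann. Inst. Fourier, {\bf 54} (2004), no.~2, 317--339.

\bibitem{Me} Meyer~Y., \emph{Remarques sur un th\'eor\`eme de J.-M.~Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{NZSh1} Neiman-Zade~M.\,I., Shkalikov~A.\,A., \emph{Schr\"odinger operators with singular potentials from spaces of multipliers}, Mat. Zametki, {\bf 66} (1999), no.~5, 723--733.

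\bibitem{NZSh2} Neiman-Zade~M.\,I., Shkalikov~A.\,A., \emph{Strongly elliptic operators with singular coefficients}, Russian J. Math. Phys., {\bf 13} (2006), no.~1, 70--78.

\bibitem{Ooi} Ooi~K.\,H., \emph{Characterizations of Sobolev multiplier spaces and their preduals in terms of Littlewood--Paley and Lusin area functions}, Rend. Lincei Mat. Appl., {\bf 35} (2024), 17--47.

\bibitem{RRT} Rubio de Francia~J.\,L., Ruiz~F.\,J., Torrea~J.\,L., \emph{Calder\'on--Zygmund theory for operator-valued kernels}, Adv. Math., {\bf 62} (1986), 7--48.

\bibitem{RS} Runst~T., Sickel~W., \emph{Sobolev spaces of fractional order, Nemytskij operators and nonlinear partial differential equations}, De Gruyter, Berlin, 1996.

\bibitem{Ry} Rychkov~V.\,S., \emph{Littlewood--Paley theory and function spaces with $A_p^{\mathrm{loc}}$ weights}, Math. Nachr., {\bf 224} (2001), 145--180.

\bibitem{Str} Strichartz~R.\,S., \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech., {\bf 16} (1967), 1031--1060.

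\bibitem{Tr} Triebel~H., \emph{Interpolation theory, function spaces, differential operators}, North-Holland, Amsterdam, 1978.

\end{thebibliography}
\end{document}
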